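# A Dichotomy for Effectful Program Equivalence: Stores, Choices and Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logical relations give sound proofs of program equivalence for a wide range of computational effects. Whether an effect also admits an exact and effective account of equivalence is a different question, which Loader answered negatively for divergence. We answer it for every effect given by a connected finite machine, possibly nondeterministic and with exceptions. The fully abstract model of the simply typed call-by-value λ-calculus over such a machine is effectively presentable if and only if every effect can be undone. This happens in exactly two situations: a global store with nondeterministic choice, and a global store with a write-only register over a finite group. For deterministic machines observed in the usual way, contextual equivalence is decidable for the global store and undecidable for every other effect.

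## 1. Introduction

Logical relations are the standard tool for proving that two higher-order programs are equivalent, and they adapt easily to computational effects. Dagnino and Gavazzo [DG24] explain why for a simply typed call-by-value calculus with generic effects. A lifting of the monad to a suitable fibration yields an operational logical relation together with its fundamental lemma.

A fundamental lemma gives soundness. One would also like a relation, or a model, that captures contextual equivalence exactly. Such descriptions exist for very general effects [KKS22], but they quantify over so many relations that they may be no more usable than the definition of contextual equivalence. Jung and Stoughton [JS93] proposed a test of usability. When base types are finite, each type has finitely many programs up to equivalence, and a satisfactory description should let us compute them.

Loader [Loa01] proved that PCF fails this test. The only effect of finitary PCF is divergence, so his theorem concerns one monad. It does not say which property of divergence is responsible, or which other effects share it.

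We show that, for finite-state effects, the responsible property is irreversibility. The resulting boundary is sensitive to small changes. A write-only counter modulo 2 passes the test, and so does nondeterministic choice, but their combination fails it. A global bit passes the test, but a bit that can be set and never cleared fails it, although every program terminates.

### 1.1 Contribution

#### 1.1.1 The dichotomy

We consider effects given by a finite machine whose operations may change the state, return an answer, behave nondeterministically or raise an exception. This covers global store, partiality, exceptions without handlers, choice, output to a finite monoid, and their combinations.

A machine is *undoable* if every computation can be cancelled by a suitable preparation before it and a repair after it. For connected machines, Theorem 2.8 shows that the fully abstract model is effectively presentable exactly when the machine is undoable. It also lists all undoable machines.

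The main difficulty is on the negative side. A candidate solution to Loader's equations can use the machine to pass information between its callbacks, which no PCF term can do. We show that every machine that is not undoable can erase this information while keeping one irreversible action, which then plays the role of divergence.

#### 1.1.2 Equivalence itself

For two classes of machines we also classify the decision problem for contextual equivalence. For deterministic machines observed through their answers, it is decidable exactly for the global store (Theorem 6.1). For output to a finite monoid, it is decidable exactly when the monoid is a group (Theorem 6.2).

### 1.2 Related Work

The closest result is Loader's theorem [Loa01], which we use as the source of our reductions. Other languages have been studied individually. Unary PCF is decidable [Loa98], control operators and errors lead to effectively presentable models [CCF94, Lai07], and local state leads to undecidability at a fixed order [Mur03]. Kobayashi [Kob25] studies reachability for closed programs in several extensions of the simply typed calculus. That problem is trivially decidable in our setting, where the difficulty comes from quantifying over programs.

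Kripke logical relations characterise definability [JT93] and give fully abstract models of PCF [OR95] and of effectful calculi [KKS22], without providing algorithms. Lasota, Nowak and Zhang [LNZ06] prove completeness of monadic logical relations at first-order types, one monad at a time. We know of no earlier classification of a class of effects by the criterion of [JS93].

Several of our tools are borrowed. Deterministic machines are the finite comodels of [PS04], and the homing experiments of Section 6 are Moore's [Moo56]. Proposition 4.2 adapts the classical definability arguments of [Plo77, HA80]. Proposition 4.5 rests on a theorem of Aichinger and Mayr [AM16], which extends [AMM14], and on a standard identification of variables from clone theory (see [Spa19]). The relations of Lemma 5.3 are in the style of ⊤⊤-lifting [Kat05].

## 2. Finite-State Effects and Their Programs

This section fixes the effects, the calculus and the decision problems. We identify $n\ge1$ with $\{0,\dots,n-1\}$ and write $\mathcal P^+X$ for the set of nonempty subsets of $X$.

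### 2.1 A Calculus over a Machine

**Definition 2.1.** A *machine* consists of a finite nonempty set $S$ of states, a finite set $E$ of exceptions, and finitely many operations
$$\gamma:S\to\mathcal P^+(S\times n_\gamma+E).$$
An outcome $(s',i)\in\gamma(s)$ means that $\gamma$ may move from $s$ to $s'$ and *answer* $i$. The machine is *deterministic* if every $\gamma(s)$ is a singleton. It is *connected* if its moves form a connected undirected graph on $S$.

In particular, a machine is connected when all its states are reachable from an initial one.

We use the calculus of [DG24], with finite base types and case analysis:
$$
\begin{aligned}
\sigma,\tau&::=n\mid\sigma\times\tau\mid\sigma\to\tau\\
v,w&::=x\mid i\mid\langle v,w\rangle\mid\lambda x.t\\
t,t'&::=\mathsf{return}\,v\mid v\,w\mid v.0\mid v.1\mid t\ \mathsf{to}\ x.\,t'\mid\mathsf{case}\ v\ \mathsf{of}\ (t_i)_{i<n}\mid\gamma .
\end{aligned}
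$$
The computation $\gamma$ has type $n_\gamma$. We write $t;t'$ for $t\ \mathsf{to}\ x.\,t'$ when $x$ is unused.

Terms are interpreted in the monad $RX=(\mathcal P^+(S\times X+E))^S$, with $[\![n]\!]=n$ and $[\![\sigma\to\tau]\!]=(R[\![\tau]\!])^{[\![\sigma]\!]}$. All these sets are finite and computable. For closed computations of base type, the interpretation agrees with monadic evaluation.

Let $T(n)\subseteq R(n)$ be the set of denotations of closed computations of type $n$. We call its elements *programs*, and use the same letter for a program and a term denoting it.

**Definition 2.2.**

1. Closed values $v,w:\sigma$ are *contextually equivalent*, written $v\approx w$, if $[\![k\,v]\!]=[\![k\,w]\!]$ for all $n$ and all closed $k:\sigma\to n$.
2. The fully abstract model is *effectively presentable* if an algorithm, given $\sigma$, lists one closed value from each $\approx$-class of type $\sigma$.
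3. *Solvability* is the following problem: given a closed $k:\sigma\to n$ and a set $F\subseteq R(n)$, is there a closed $v$ with $[\![k\,v]\!]\in F$?

In (1) it suffices to take $n=2$, since $k$ can test for any particular answer. Inequivalence is semidecidable. An effective presentation therefore decides $\approx$: refute all representatives but one. For the same reason, an effective presentation exists if and only if the number of classes is a computable function of the type.

We need two standard facts about terms. A *shape* of type $\sigma$ is a constant at a base type, a pair of shapes at a product type, and a fresh variable at a function type. Matching a value against the finitely many shapes $p$ of its type is definable. *Normal forms* are given by
$$
\begin{aligned}
V&::=i\mid\langle V,V\rangle\mid\lambda\{p\mapsto M_p\}\\
M&::=\mathsf{return}\,V\mid\gamma\ \mathsf{to}\ \{i\mapsto M_i\}\mid f\,V\ \mathsf{to}\ \{p\mapsto M_p\},
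\end{aligned}
$$
where $f$ is a variable of function type.

**Lemma 2.3.** Every closed term has a normal form with the same denotation in every monadic model.

*Proof.* We use hereditary substitution [WCPW02]. We show by induction on $\tau$ that two constructions on normal forms can be normalised:

- (a) substituting a normal value for a variable of function type $\tau$;
- (b) forming $M\ \mathsf{to}\ \{p\mapsto M_p\}$ with $M$ of type $\tau$.

For (a), use an inner induction on the term. A call of the substituted variable needs (a) for the components of its domain and (b) for its codomain, and these types are smaller. For (b), push the branches to the leaves $\mathsf{return}\,V$ of $M$ and apply (a) to the components of $V$.

Variables have normal η-expansions. Structural induction now normalises every term whose free variables have been replaced by shapes. ∎

A closed normal computation of base type is a tree of operations, so $T(n)$ is computable. Moreover, a closed normal value of type $\sigma$ involves only subexpressions of $\sigma$ and the types $n_\gamma$.

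**Lemma 2.4.** If $v,v':\sigma\to n$ are closed and $[\![v\,w]\!]=[\![v'w]\!]$ for all closed $w$, then $v\approx v'$.

*Proof.* Let $\sim$ be the operational logical relation given by equality at base types and the Barr lifting of $R$. By the fundamental lemma [DG24], every closed value is related to itself. If $w\sim w'$, then $[\![v\,w]\!]=[\![v\,w']\!]=[\![v'w']\!]$. Hence $v\sim v'$, and so $k\,v\sim k\,v'$ for every $k$. ∎

### 2.2 Undoing an Effect

The set $N=T(1)$ is a finite monoid under sequencing. We regard its elements as total relations on $S+E$ that leave exceptions unchanged. Relations are composed from left to right, and $Ay$ and $sy$ denote the images under $y$ of a set $A$ and a state $s$.

For $x\in T(n)$ and $i<n$, the *branch* $x[i]$ relates $s$ to every $s'$ with $(s',i)\in x(s)$ and to every exception in $x(s)$. It also relates each exception to itself. Running $x$ and continuing with $u_i\in N$ after the answer $i$ gives
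$$x\triangleright u=\bigcup_{i<n}x[i]\,u_i\in N .$$
We write $\bar x\in N$ for $x$ with its answer forgotten.

**Definition 2.5.** A machine is *undoable* if for every $y\in N$ there are $e\in T(m)$ and $u_0,\dots,u_{m-1}\in N$ with $\bigcup_j e[j]\,y\,u_j=1$.

Here $e$ is the preparation and $u_j$ is the repair. Answers with the same repair can be merged, so we may take $m\le|N|$. Undoability is therefore decidable.

**Example 2.6.** A machine is a *store with choice* if $T(n)=(\mathcal P^+(S\times n))^S$ for all $n$.

Let $G$ be a finite group acting faithfully and transitively on a set $Q$. A machine is a *store with a $G$-register* if $S\cong J\times Q$ and $T(n)$ consists of the deterministic maps
$$(j,q)\mapsto((j',qg),i),\qquad\text{where }(j',g,i)\in J\times G\times n\text{ is any function of }j.$$
When $G$ is trivial, we call the machine a *store*.

**Example 2.7.** Output to a finite monoid $M$ is the machine with states $M$ and one operation of arity $1$ for each right multiplication. Here $N\cong M$, and the machine is undoable exactly when $M$ is a group. Divergence is the machine with one state and one operation that raises an exception. It is not undoable.

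**Theorem 2.8 (Dichotomy).** For a connected machine, the following are equivalent.

1. It is undoable.
2. It is a store with choice, or a store with a $G$-register for some finite group $G$.
3. Its fully abstract model is effectively presentable.
4. Solvability is decidable.

The implication (4) ⇒ (1) holds without connectedness.

For (3) ⇒ (4), test each representative. Sections 3, 4 and 5 prove the other implications. We use three standard facts about a finite monoid $M$.

- Every factor of a unit is a unit.
- If $\varepsilon$ is an idempotent in the minimal ideal of $M$, then $\varepsilon M\varepsilon$ is a group.
- By Ramsey's theorem, every sufficiently long word over $M$ has a nonempty factor whose product is idempotent.

We write $\omega$ for a positive exponent such that every $y^\omega$ is idempotent.

## 3. Undoable Effects, Structurally

We first show that Example 2.6 lists all connected undoable machines. The idea is to undo a program that forgets as much as possible.

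**Proposition 3.1.** A connected undoable machine is a store with choice or a store with a group register.

*Proof.* Let $\varepsilon$ be an idempotent in the minimal ideal of $N$, and let $G$ be the group $\varepsilon N\varepsilon$. Choose $e$ and $u_j$ that undo $\varepsilon$. Absorbing $\varepsilon$ into both, we obtain
$$e[j]=e[j]\varepsilon,\qquad u_j=\varepsilon u_j,\qquad\bigcup_j e[j]u_j=1 .$$
Let $J$ be the set of answers that $e$ can give. Call a nonempty $q\subseteq S$ a *cell* if $s\varepsilon=q$ for all $s\in q$. Distinct cells are disjoint. Let $Q$ be the set of cells.

*Step 1: $G$ acts on $Q$.* Let $q\in Q$, $g\in G$ and $a\in qg$. The set $ag^{-1}$ is a nonempty subset of $q$ closed under $\varepsilon$, so it equals $q$. Thus $a\in S$ and $a\varepsilon=ag^{-1}g=qg$. So $qg$ is a cell.

Suppose $e$ can answer $j$ from $s$, and put $A=s\,e[j]$. Then $A\varepsilon=A$ and $Au_j=\{s\}$, so $A\subseteq S$. An inclusion-minimal set $q=s'\varepsilon$ with $s'\in A$ is a cell, and $qu_j=\{s\}$. Consequently, for every $y\in N$,
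$$s\,y\varepsilon=q\,(u_jy\varepsilon)\ \text{ is a cell in the orbit of }q.\tag{3.1}$$
In particular, no operation raises an exception. The action is faithful, since $sg=(s\varepsilon)g$ and $s\varepsilon$ is a cell. If $s'\in sy$, then $s'\varepsilon=sy\varepsilon$ lies in the orbit of $s\varepsilon$. By connectedness, the action is transitive.

*Step 2: the case $|Q|=1$.* Each $u_j=\varepsilon u_j$ with $j\in J$ sends all states to a single state $s_j$, and $e$ can answer $j$ only from $s_j$. So we can write any state, and $e$ followed by $u_j$ reads the state. A deterministic machine is therefore a store.

Otherwise, some operation has two outcomes from some state $s$. Save the state, write $s$, run that operation, test for one of the two outcomes, and restore the state. This is a binary choice with no other effect, so the machine is a store with choice.

*Step 3: the case $|Q|>1$.* We claim that a program beginning with $\varepsilon$ has only one possible answer, the same from every state.

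Let $x$ be such a program. Following it by an element of $G$, we may assume that $\bar x=\varepsilon$ and that every branch ends with $\varepsilon$. Then $q\,x[i]$ is $q$ or empty for every cell $q$. Fix a possible answer $i$, and let $Q_i$ be the set of cells from which it is possible. For $h\in G$, let $y_h\in G$ run $x$, followed by $h$ if the answer is $i$.

If some $q\in Q_i$ permitted another answer, then $qy_h=qh\cup q$ would be a cell for every $h$. This contradicts transitivity. So $y_h$ acts as $h$ on $Q_i$ and as the identity elsewhere. Since $y_h$ permutes $Q$, the set $Q_i$ is invariant under $h$. Hence $Q_i=Q$, which proves the claim.

For $j\in J$, put $Z_j=Su_j$. If $e$ can answer $j$ from $s$, then $s\in Z_j$. By the claim applied to $u_j;e$, the program $e$ has only one answer on $Z_j$, which must be $j$. So the sets $Z_j$ partition $S$.

For $s\in Z_j$, the set $c(s)=s\bar e$ is a cell by (3.1), and $c(s)u_j=\{s\}$. Thus $c:Z_j\to Q$ is injective. It is surjective because $u_j\bar e\in G$ permutes $Q$. We identify $s\in Z_j$ with $(j,c(s))\in J\times Q$.

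Now let $x\in T(n)$ and $j\in J$. Run $u_j$, then $x$, then $e$. By the claim, the answers $i$ of $x$ and $j'$ of $e$ are uniquely determined. Forgetting them gives an element $g\in G$. So $x$ takes $(j,q)$ to $(j',qg)$ with answer $i$.

Conversely, any function $j\mapsto(j',g,i)$ is realised by $e\ \mathsf{to}\ j.\ g;u_{j'};\mathsf{return}\,i$. ∎

## 4. Effective Presentations: Choices and Groups

We now prove (2) ⇒ (3), using a different finite model in each case. By Lemma 2.3, both models agree with $R$ on closed computations of base type. An element of a model is *definable* if a closed value denotes it.

**Lemma 4.1.** Suppose that, in a computable model with finite types, we can compute for each type a list of closed values denoting all its definable elements. Then the fully abstract model is effectively presentable.

*Proof.* Two values in the list for $\sigma$ are equivalent exactly when no $k$ in the list for $\sigma\to2$ separates them. ∎

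### 4.1 Choices: Definability by Sampling

**Proposition 4.2.** A store with choice has an effectively presentable fully abstract model.

*Proof.* Work in finite posets and monotone maps, with base types and $S$ discrete. Let $HX$ be the set of maps from $S$ to nonempty down-closed subsets of $S\times X$, ordered by pointwise inclusion. Interpret the calculus in the monad $H$. By induction on $\sigma$, we construct:

- (a) a closed value $v_a$ denoting each $a\in[\![\sigma]\!]$;
- (b) a closed function $\mathsf{name}_\sigma$ from $\sigma$ to a base type enumerating $[\![\sigma]\!]$. Applied to $a$, it leaves the state unchanged, can answer $a$, and only answers elements below or equal to $a$.

Base and product types are immediate, so consider $\sigma\to\tau$.

Using (a) for $\tau$, each $h\in H[\![\tau]\!]$ is denoted by a closed computation $t_h$: read the state, choose an outcome, write its state and return its value. Put
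$$v_f=\lambda x.\ \mathsf{name}_\sigma x\ \mathsf{to}\ \{a\mapsto t_{f(a)}\}.$$
By (b) and monotonicity, $v_f$ denotes $f$.

To name $f$, first save the state. For each $a\in[\![\sigma]\!]$ and $s\in S$, repeat the following $|S|\cdot|[\![\tau]\!]|$ times: write $s$, run $f\,v_a$, read the state and name the result. The recorded pairs form a nonempty set $B(a,s)\subseteq f(a)(s)$. In some run, equality holds for all $a$ and $s$. Restore the state and answer the monotone map
$$a\mapsto s\mapsto{\downarrow}\bigcup_{a'\le a}B(a',s).$$
This map is always below $f$ and equals $f$ in some run. Lemma 4.1 concludes the proof. ∎

### 4.2 Groups: Definability by Finite Certificates

A register cannot be read, so its contents cannot be sampled. Instead, we show that every undefinable element has a finite certificate of undefinability. Work in sets with the monad $WX=(J\times G\times X)^J$, whose unit we denote by $\eta$.

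A *Mal'cev operation* is a ternary operation with $\mu(a,b,b)=a=\mu(b,b,a)$.

**Lemma 4.3.** Each $W[\![\sigma]\!]$ has a Mal'cev operation $\mu_\sigma$ such that denotations of open computations are closed under applying $\mu_\sigma$ pointwise.

*Proof.* We simultaneously construct a Mal'cev operation $\nu_\sigma$ on $[\![\sigma]\!]$ that is computed without effects. On finite base sets, including $J$, let $\nu(a,b,c)$ be $c$ if $a=b$, and $a$ otherwise. On products, work componentwise. On function types, put $\nu_{\sigma\to\tau}(f,g,h)(a)=\mu_\tau(fa,ga,ha)$.

If $x_l(j)=(j_l,g_l,b_l)$ for $l=1,2,3$, put
$$\mu_\sigma(x_1,x_2,x_3)(j)=\big(\nu(j_1,j_2,j_3),\ g_1g_2^{-1}g_3,\ \nu_\sigma(b_1,b_2,b_3)\big).$$
To compute this, read $j$. Run $x_1$ once, $x_2$ exactly $2|G|-1$ times, and $x_3$ once. Reset the store to $j$ before each run and read it afterwards. Finally, write $\nu(j_1,j_2,j_3)$ and return $\nu_\sigma(b_1,b_2,b_3)$. ∎

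A *minor* of $f:U^k\to B$ is a map $f^\alpha(x_1,\dots,x_l)=f(x_{\alpha1},\dots,x_{\alpha k})$, where $\alpha:\{1,\dots,k\}\to\{1,\dots,l\}$. If $B$ is an algebra, a *clonoid* is a set of maps $U^k\to B$, for $k\ge1$, closed under minors and under the pointwise operations of $B$.

**Theorem 4.4** ([AM16, Theorem 5.3]). If $U$ is a finite nonempty set and $B$ is a finite algebra with a Mal'cev term, then there is no infinite strictly descending chain of clonoids from $U$ to $B$.

**Proposition 4.5.** A store with a group register has an effectively presentable fully abstract model.

*Proof.* Definability is semidecidable. By Lemma 4.1, it suffices to semidecide that a given $d\in[\![\sigma_0]\!]$ is undefinable.

*Definable maps.* Let $\Theta_0$ consist of the subexpressions of $\sigma_0$ and the types $n_\gamma$. Let $\Theta$ also contain $\sigma\to\tau$ for all $\sigma,\tau\in\Theta_0$. Let $\Pi$ be the product of the types in $\Theta_0$, and put $U=[\![\Pi]\!]$. Write $\mathrm{pr}_\sigma$ for the projections. Let $\iota_\sigma:[\![\sigma]\!]\to U$ fill the other coordinates with fixed definable elements.

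For $\sigma\in\Theta$, let $\mathrm{Def}_\sigma$ be the set of maps $U^k\to W[\![\sigma]\!]$ denoted by computations with $k$ variables of type $\Pi$. By Lemma 4.3, it is a clonoid. The family $\mathrm{Def}$ is closed under the following rules, with all types in $\Theta$:

- the axioms $\vec x\mapsto\eta(\mathrm{pr}_\sigma x_l)$, $\vec x\mapsto\eta(i)$ and $\vec x\mapsto\gamma$;
- the pointwise call-by-value operations of pairing, projection, application and case analysis;
- abstraction, which takes $f:U^{k+1}\to W[\![\tau]\!]$ to $\vec x\mapsto\eta\big(a\mapsto f(\vec x,\iota_\sigma a)\big)$.

A minor of a conclusion follows by the same rule from minors of the premises.

Let $\hat d$ be the constant unary map with value $\eta(d)$. If $d$ is definable, then $\hat d$ is derivable by these rules: use a normal form, and read $t\ \mathsf{to}\ x.\,t'$ as an application of $\lambda x.t'$. Conversely, suppose $\hat d\in\mathrm{Def}_{\sigma_0}$. Then a closed normal computation denotes $\eta(d)$, and one of its leaves returns a value denoting $d$.

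*Certificates.* Fix $r\ge1$ and put $m=|U|^r$. Any $r$ points of $U^k$ form a matrix with at most $m$ distinct columns. So there are maps $\alpha$ and $\beta$ between the index sets such that
$$\text{for every }f\text{ of arity }k,\ f^\alpha\text{ has arity }m\text{ and }(f^\alpha)^\beta=f\text{ at these points.}\tag{4.1}$$

Let $X=(X_\sigma)_{\sigma\in\Theta}$ be a family of sets of maps of arity $m$. Let $X^+_\sigma$ consist of the maps that agree, on each set of at most $r$ points, with some minor of a member of $X_\sigma$. The family $X^+$ is closed under minors, and membership in it is decidable.

Call $(r,X)$ a *certificate* if $\hat d\notin X^+_{\sigma_0}$ and $X^+$ is closed under the rule instances whose conclusion has arity $m$. This is a finite check.

*Soundness.* Given a certificate, let $f$ follow by a rule from premises in $X^+$. Choose $r$ points, and take $\alpha,\beta$ as in (4.1). Then $f^\alpha\in X^+$, so $(f^\alpha)^\beta\in X^+$, and this map agrees with $f$ at the chosen points. Hence $f\in X^+$. Every derivable map thus lies in $X^+$, and $d$ is undefinable.

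*Completeness.* Let $\mathrm{Def}^{(r)}_\sigma$ consist of the maps that agree with some member of $\mathrm{Def}_\sigma$ on each set of at most $r$ points. As $r$ grows, these sets form a descending chain of clonoids with intersection $\mathrm{Def}_\sigma$. By Theorem 4.4, some $r$ satisfies $\mathrm{Def}^{(r)}_\sigma=\mathrm{Def}_\sigma$ for all $\sigma\in\Theta$.

Let $X$ be the part of $\mathrm{Def}$ of arity $|U|^r$. By (4.1), $X^+=\mathrm{Def}^{(r)}=\mathrm{Def}$. If $d$ is undefinable, then $(r,X)$ is a certificate. ∎

## 5. Loader's Theorem, Effectfully

It remains to prove (4) ⇒ (1). We first isolate the structure needed to reduce Loader's problem, and then find it in every machine that is not undoable.

### 5.1 Traps and Their Logical Relations

Finitary PCF is the call-by-name simply typed calculus over a type $\mathbb B$, with constants $1,0,\bot$ and a conditional. Every closed term has a computable, observationally equivalent normal form:
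$$A::=\lambda\vec x.M\qquad M::=1\mid0\mid\bot\mid\mathsf{if}\ x\vec A\ \mathsf{then}\ M\ \mathsf{else}\ M .$$
We write $M\Downarrow b$ if $M$ evaluates to $b\in\{0,1\}$.

**Theorem 5.1** ([Loa01]; see also [Bre24]). It is undecidable whether a finite system of conditions $X\vec A^{\,l}\Downarrow b^l$, with closed arguments and $b^l\in\{0,1\}$, has a closed solution $X$ in finitary PCF.

Call a closed term $P:\sigma\to\mathbb B$ *satisfiable* if $PA\Downarrow1$ for some closed $A$. A single such term can test all the conditions of a system, so satisfiability is undecidable.

**Definition 5.2.** A *trap* consists of an idempotent $\varepsilon\in N$, an element $z\in N$, a family $\mathcal L$ of subsets of $N$, and a member $K\in\mathcal L$, such that:

- (T1) $\varepsilon\in K$, and $zy\notin K$ for all $y\in N$;
- (T2) if $L\in\mathcal L$ and $\varepsilon y\in L$, then $y\in K$;
- (T3) for each $L\in\mathcal L$ and operation $\gamma$, there are $i<n_\gamma$ and $L'\in\mathcal L$ such that, for all $u$, $\gamma\triangleright u\in L$ implies $u_i\in L'$.

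Think of $L$ as the set of continuations that could still lead to success. Then $z$ makes success impossible, $\varepsilon$ erases the history, and (T3) selects an answer for each operation.

**Lemma 5.3.** Given a trap, we can compute from $P$ a closed function $\mathsf{check}_P$ with result type $1$ such that:

1. if $P$ is satisfiable, then $[\![\mathsf{check}_P\,v]\!]=\varepsilon$ for some closed $v$;
2. if $[\![\mathsf{check}_P\,v]\!]\in K$ for some closed $v$, then $P$ is satisfiable.

*Proof.* For $\sigma=\sigma_1\to\dots\to\sigma_k\to\mathbb B$, put $\sigma^*=(\sigma_1^*\times\dots\times\sigma_k^*)\to2$, where the empty product is $1$. Translate PCF normal forms as follows:
$$
\begin{aligned}
(\lambda\vec x.M)^\sharp&=\lambda\langle\vec x\rangle.\ \varepsilon;M^\sharp\\
b^\sharp&=\mathsf{return}\,b\\
\bot^\sharp&=z;\mathsf{return}\,0\\
(\mathsf{if}\ x\vec A\ \mathsf{then}\ M_1\ \mathsf{else}\ M_0)^\sharp&=x\langle\vec A^\sharp\rangle\ \mathsf{to}\ \{c\mapsto\varepsilon;M_c^\sharp\}.
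\end{aligned}
$$
Thus translated code runs $\varepsilon$ whenever it receives control. Put
$$\mathsf{check}_P=\lambda x.\ P^\sharp\langle x\rangle\ \mathsf{to}\ \{1\mapsto\mathsf{return}\,0,\ \ 0\mapsto z\}.$$

*Proof of (1).* Define a relation between closed values and closed PCF terms by induction on types. Let $v\sim A$ if, whenever $\vec w\sim\vec C$ and $A\vec C\Downarrow b$, we have $[\![v\langle\vec w\rangle]\!]=[\![\varepsilon;\mathsf{return}\,b]\!]$.

Since $\varepsilon$ is idempotent, induction on normal forms gives two statements under related substitutions. First, $A^\sharp\sim A$. Second, $M\Downarrow b$ implies $[\![\varepsilon;M^\sharp]\!]=[\![\varepsilon;\mathsf{return}\,b]\!]$. So if $PA\Downarrow1$, then $[\![\mathsf{check}_PA^\sharp]\!]=\varepsilon$.

*Proof of (2).* By Lemma 2.3, we may assume that $v$ is normal. We extract PCF terms from normal forms, with $(i,L')$ chosen by (T3):
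$$
\begin{aligned}
(\lambda\langle\vec x\rangle.t)^\circ&=\lambda\vec x.\,t^K\\
(\mathsf{return}\,b)^L&=b\\
(\gamma\ \mathsf{to}\ \{l\mapsto t_l\})^L&=t_i^{L'}\\
(x\langle\vec v\rangle\ \mathsf{to}\ \{c\mapsto t_c\})^L&=\mathsf{if}\ x\vec v^{\,\circ}\ \mathsf{then}\ t_1^K\ \mathsf{else}\ t_0^K .
\end{aligned}
$$

For closed $t:2$ and $M:\mathbb B$, write $t\models_LM$ if, for every $u\in N^2$,
$$[\![t]\!]\triangleright u\in L\quad\Longrightarrow\quad M\Downarrow b\text{ and }u_b\in K\text{ for some }b.$$
Write $t\models^\varepsilon_LM$ for the same condition with premise $[\![t]\!]\triangleright(\varepsilon u_c)_c\in L$. Define two logical relations by simultaneous induction on types:

- $v\blacktriangleleft A$ if $v\langle\vec w\rangle\models_LA\vec C$ for all $L$ and all $\vec w\lhd\vec C$;
- $v\lhd A$ if $v\langle\vec w\rangle\models^\varepsilon_KA\vec C$ for all $\vec w\blacktriangleleft\vec C$.

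First, under $\lhd$-related substitutions, $M^\sharp\models_KM$ and $A^\sharp\blacktriangleleft A$. We argue by induction on normal forms.

- The case of $b$ is immediate, and the case of $\bot$ is (T1).
- For an abstraction, (T2) removes the leading $\varepsilon$ and replaces $L$ by $K$.
- For a conditional, the translated arguments are $\blacktriangleleft$-related by induction. The hypothesis on $x$ then gives a value $c$ of the PCF guard with $[\![M_c^\sharp]\!]\triangleright u\in K$. Apply the induction hypothesis to $M_c$.

Second, under $\blacktriangleleft$-related substitutions, $t\models^\varepsilon_Lt^L$ for all $L$, and $v\lhd v^\circ$. Again we argue by induction.

- The case of $\mathsf{return}\,b$ is (T2), and the case of an operation is (T3).
- An abstraction uses the induction hypothesis at $K$.
- For a call, the arguments are $\lhd$-related by induction. The hypothesis on $x$ gives a value $c$ of the PCF guard with $[\![t_c]\!]\triangleright(\varepsilon u_b)_b\in K$. Apply the induction hypothesis to $t_c$ at $K$.

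Hence $P^\sharp\langle v\rangle\models_KPv^\circ$. Take $u_1=1$ and $u_0=z$. If $[\![\mathsf{check}_Pv]\!]\in K$, then $Pv^\circ\Downarrow b$ with $u_b\in K$. Since $z\notin K$, we have $b=1$. ∎

### 5.2 Building a Trap

Fix a machine that is not undoable.

An *experiment* is a finite tree in which each internal node is labelled by some $x\in T(n)$ and has $n$ children. The *path* $\pi_\ell$ of a leaf $\ell$ is the product of the branches leading to it. We denote an experiment by its family of paths. Running it and continuing with $u_\ell\in N$ gives $\bigcup_\ell\pi_\ell u_\ell\in N$.

A relation $\pi$ *fixes* $D\subseteq S$ if $s\pi\subseteq\{s\}$ for all $s\in D$. It is *total on* $D$ if $s\pi\neq\emptyset$ for all $s\in D$. Say that $z\in N$ can be *undone on* $D$ if there are an experiment $(\rho_\ell)$ and $u_\ell\in N$ such that every $\rho_\ell zu_\ell$ fixes $D$.

By assumption, some $z$ cannot be undone on $S$. Fix such a $z$ and an inclusion-minimal set $D$ on which it cannot be undone.

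Call a relation $\pi$ *safe* if there are an experiment $(\rho_\ell)$ and $u_\ell\in N$ such that every $\pi\rho_\ell zu_\ell$ fixes $D$. The identity relation is not safe.

**Lemma 5.4.**

1. Every experiment has a path that is not safe.
2. If $\pi r$ fixes $D$ for some $r\in N$, and $\pi$ is not total on $D$, then $\pi$ is safe.

*Proof.* For (1), grafting the witnesses of safety onto the leaves would undo $z$ on $D$. For (2), run $r$ and then undo $z$ on $\{s\in D:s\pi\neq\emptyset\}$. This is possible by the minimality of $D$. ∎

Let $N_D$ be the submonoid of elements of $N$ that fix $D$, and let $\varepsilon$ be an idempotent in its minimal ideal. Let $G$ be the group of units of the monoid $\varepsilon N\varepsilon$. Since $\varepsilon N_D\varepsilon$ is a group,
$$\text{every element of }\varepsilon N\varepsilon\text{ that fixes }D\text{ belongs to }G.\tag{5.1}$$

Call $\pi$ *good* if, for every $r\in\varepsilon N\varepsilon$ such that $\pi r$ fixes $D$, we have $r\in G$. The following lemma is the central step.

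**Lemma 5.5.** Every experiment has a good path.

*Proof.* Suppose that $(\pi_i)$ has none. Choose $r_i\in\varepsilon N\varepsilon\setminus G$ such that $\pi_ir_i$ fixes $D$. The relations $p_i=\varepsilon\pi_i\varepsilon$ form an experiment, and $g=\bigcup_ip_ir_i$ belongs to $G$ by (5.1). Replacing $r_i$ by $r_ig^{-1}$, we may assume that $\bigcup_ip_ir_i=\varepsilon$.

For a nonempty word $w=i_1\cdots i_k$, put
$$p_w=p_{i_1}\cdots p_{i_k},\qquad r_w=r_{i_k}\cdots r_{i_1}.$$
Then $p_wr_w\subseteq\varepsilon$ by induction on $k$, so $p_wr_w$ fixes $D$. Also $r_w\notin G$, because factors of units are units. For the empty word, put $p_w=r_w=1$.

*Claim 1. If $w$ is nonempty and $p_w$ is idempotent, then $p_w$ is safe.*

By Lemma 5.4(2), it suffices to show that $p_w$ is not total on $D$. Suppose it is. For $s\in D$ we then have
$$\{s\}=s\,p_wr_w=s\,p_wp_wr_w\subseteq s\,p_w\varepsilon=s\,p_w .$$
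Hence $s\,r_w\subseteq s\,p_wr_w=\{s\}$. So $r_w$ fixes $D$, which contradicts (5.1).

*Claim 2. If $w$ is nonempty and $p_w$ is safe, then $p_vp_w$ is safe for every word $v$.*

Let $(\rho_\ell)$ and $u_\ell$ witness the safety of $p_w$. Put
$$h=\bigcup_\ell p_w\rho_\ell zu_\ell\varepsilon\ \cup\bigcup_{|w'|=|w|,\ w'\ne w}p_{w'}r_{w'}.$$
This is an experiment followed by continuations, so $h\in N$. It lies in $\varepsilon N\varepsilon$ and fixes $D$, so $h\in G$. For every $\ell$,
$$p_vp_w\,\rho_\ell\,z\,(u_\ell\varepsilon h^{-1}r_v)\ \subseteq\ p_v\,hh^{-1}r_v\ \subseteq\ \varepsilon .$$
Since $\varepsilon$ fixes $D$, this proves the claim.

Now repeat the experiment $(p_i)$, stopping as soon as the word of outcomes has a nonempty suffix $w$ with $p_w$ idempotent. The monoid of relations on $S+E$ is finite, so the number of repetitions is bounded. We obtain an experiment whose paths are all safe, by the two claims. This contradicts Lemma 5.4(1). ∎

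**Theorem 5.6.** Every machine that is not undoable has a trap.

*Proof.* Call a relation $\pi$ *holding* if every experiment has a path $\rho$ with $\pi\rho$ good. The identity is holding by Lemma 5.5. A holding relation is good, as the empty experiment shows.

If $\pi$ is holding and $\gamma$ is an operation, then some $\pi\gamma[i]$ is holding. Otherwise, grafting the counterexamples below a node $\gamma$ would give a counterexample for $\pi$.

For holding $\pi$, put
$$K_\pi=\{y\in N:\ \pi yg\text{ fixes }D\text{ for some }g\in G\}.$$
Let $\mathcal L$ be the family of these sets, and let $K=K_1$. We check the three conditions.

For (T1), the choice $g=\varepsilon$ shows that $\varepsilon\in K$. If $zy\in K$, then $z$ could be undone on $D$.

For (T2), suppose that $\pi\varepsilon yg$ fixes $D$. Since $\pi$ is good, $\varepsilon yg=(\varepsilon y\varepsilon)g$ lies in $G$. So $\varepsilon y\varepsilon$ has an inverse $g'\in G$, and $\varepsilon yg'=\varepsilon$. As $\varepsilon$ is the identity on $D$, the program $yg'$ fixes $D$. Thus $y\in K$.

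For (T3), choose $i$ with $\pi\gamma[i]$ holding. Since $\gamma[i]u_i\subseteq\gamma\triangleright u$, the condition $\gamma\triangleright u\in K_\pi$ implies $u_i\in K_{\pi\gamma[i]}$. ∎

*Proof of Theorem 2.8.* Proposition 3.1 gives (1) ⇒ (2), and Propositions 4.2 and 4.5 give (2) ⇒ (3). We have already noted (3) ⇒ (4).

If the machine is not undoable, take a trap from Theorem 5.6. By Lemma 5.3, $P$ is satisfiable exactly when $(\mathsf{check}_P,K)$ is solvable. So solvability is undecidable by Theorem 5.1. ∎

**Example 5.7.** Choice alone and a write-only counter modulo 2 alone both have effectively presentable models. Their combination is nondeterministic and cannot read its state, so it has neither of the forms in Example 2.6. Its number of contextual equivalence classes is therefore an uncomputable function of the type.

## 6. Deciding Equivalence Itself

To pass from solvability to equivalence, we need two functions that differ on solutions and agree on all other arguments. Failed runs remain observable, so this requires a further argument.

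Consider a deterministic machine whose states are reachable from an initial state. The usual observation runs a closed computation from that state and sees only its answer or exception. Without changing these observations, we may merge states that no program separates. Call the resulting machine *minimal*.

For a minimal machine, the usual contextual equivalence is $\approx$. Indeed, a context can reach any initial state and separate any two final states.

**Theorem 6.1.** For a minimal deterministic machine, contextual equivalence is decidable if and only if the machine is a store.

*Proof.* Stores are covered by Theorem 2.8. Suppose the machine is not a store.

We use Moore's *homing* procedure. While at least two current states are possible, run a program that separates two of them. The set of possibilities shrinks each time. Unless an exception occurs, we eventually know the current state and can steer to any state reachable from it.

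A *sink* is an exception that can be raised, or a strongly connected set of states that no operation leaves. Every state can reach a sink.

*Case 1: some sink $C\subseteq S$ is not a store.* Two states of a group register with the same store component give the same answers. By minimality and Proposition 3.1, the machine $C$ is therefore not undoable. Take a trap for $C$ and the corresponding function $\mathsf{check}_P$.

Define a computation $\mathsf{probe}(x)$. It first homes, and answers $0$ if the state is outside $C$. Otherwise, for each $s\in C$ and each pair of distinct states of $C$, it steers to $s$, runs $\mathsf{check}_Px$, runs a program separating that pair, and homes again.

These results determine the action of $\mathsf{check}_Px$ on $C$. The image of $s$ is the unique state consistent with every test involving that state. The probe answers $1$ if this action belongs to $K$, and $0$ otherwise. By Lemmas 2.4 and 5.3,
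$$\lambda x.\,\mathsf{probe}(x)\ \approx\ \lambda x.\,\mathsf{probe}(x);\mathsf{return}\,0$$
holds exactly when $P$ is unsatisfiable.

*Case 2: every sink contained in $S$ is a store.* By homing and steering, choose $z\in N$ that takes every state either to an exception or to a designated state of some sink.

We find a nonempty set $O\subseteq S$ with three properties:

- no operation enters $O$ from outside;
- $z$ takes every state outside $O$;
- for each $s\in O$, two programs $a,b$ agree outside $O$ and differ at $s$.

There are three possibilities.

- If there are several sinks, let $O$ contain the states that can reach at least two. Take $a=z$ and $b=yz$, where $y$ leads $s$ to a sink other than the one reached by $z$.
- If the only sink is an exception, take $O=S$, $a=\mathsf{return}\,0$ and $b=\mathsf{return}\,1$.
- If the only sink is a store $C$, take $O=S\setminus C$ and $a=1$. Let $b$ run the reading program of $C$, then $z$, and then write back the value read.

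Choose an idempotent $\varepsilon\in N$ for which $Z=S\varepsilon\cap O$ is nonempty and as small as possible. Then
$$\text{every }y\in\varepsilon N\varepsilon\text{ either permutes }Z\text{ or satisfies }Sy^\omega\cap O=\emptyset.\tag{6.1}$$
Indeed, if $Sy^\omega\cap O$ is nonempty, it equals $Z$ by minimality. Then $y^\omega$ fixes $Z$ pointwise, so $y$ maps $Z$ injectively into $S\varepsilon\cap O=Z$.

For $y\in N$, put $L_y=\{y'\in N:\varepsilon yy'\varepsilon\text{ permutes }Z\}$, and let $K=L_1$. We claim that these sets form a trap with $\varepsilon$ and $z$. Condition (T1) is immediate. For (T2), if $(\varepsilon y\varepsilon)(\varepsilon y'\varepsilon)$ permutes $Z$, then both factors do.

For (T3), fix $s_*\in Z$. Let $i$ be the answer of $\gamma$ from $s_*y$, or $0$ if an exception occurs. Suppose that $g=\varepsilon y(\gamma\triangleright u)\varepsilon$ permutes $Z$, and let $h$ be a positive power of $g$ inverse to it on $Z$.

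Obtain $g'$ from $g$ by replacing every $u_l$ with $l\ne i$ by $z$. Then $g'h$ fixes $s_*$, so it permutes $Z$ by (6.1). Hence $\gamma$ answers $i$ from every state of $Zy$. It follows that $u_i\in L_{y\bar\gamma}$, as required.

Finally, take $a,b$ for the state $s_*$, and let $t$ be the $\omega$-fold repetition of $\varepsilon;\mathsf{check}_Px;\varepsilon$. Compare
$$\lambda x.\,t;a\qquad\text{and}\qquad\lambda x.\,t;b .$$
If $P$ is satisfiable, some closed argument makes $t$ denote $\varepsilon$, and the functions differ at $s_*$. Otherwise, Lemma 5.3 and (6.1) show that $t$ leaves $O$ for every closed argument. The functions are then equivalent by Lemma 2.4. ∎

The next result treats output, where the final state is observed although programs cannot read it.

**Theorem 6.2.** For output to a finite monoid $M$, contextual equivalence is decidable if and only if $M$ is a group.

*Proof.* Groups are covered by Theorem 2.8. Otherwise, the minimal ideal $I$ of $M$ does not contain $1$. Take $\varepsilon=1$, $z\in I$, $K=M\setminus I$ and $\mathcal L=\{K\}$. This is a trap because $I$ is an ideal.

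Write $c$ for the computation $\mathsf{check}_Px$, and compare
$$\lambda x.\,c^\omega\qquad\text{and}\qquad\lambda x.\,(c^\omega zc^\omega)^\omega .$$
If $P$ is satisfiable, some argument gives $c=1$. The results are then $1$ and $z^\omega\in I$, which differ.

If $P$ is unsatisfiable, every closed argument gives $c\in I$. Then $c^\omega Mc^\omega$ is a group with identity $c^\omega$, so the results agree. Lemma 2.4 concludes the proof. ∎

**Remark 6.3.** For arbitrary machines, decidability of $\approx$ is strictly weaker than effective presentability. Take the disjoint union of two one-bit stores. Let each operation of either store reset the bit of the other and answer $0$ there.

Equivalence is the intersection of two decidable equivalences. However, the first operation of any program merges two states, so the machine is not undoable. By Theorem 5.6 and Lemma 5.3, its solvability problem is undecidable.

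## 7. Conclusion and Future Work

We have determined which connected finite-state effects have an effectively presentable fully abstract model. Loader's obstruction appears as soon as some effect cannot be undone. In that case, no description of the fully abstract model, by logical relations or otherwise, lets us compute its elements. In the two remaining cases, definability is decided by sampling or by finite certificates.

Three questions remain open. First, for general nondeterministic machines we have classified solvability and effective presentability, but not the decidability of $\approx$ alone. Second, our operations always have an outcome, although it may be an exception. Silent failure can be absorbed by another nondeterministic branch, and Section 5 does not cover it. Third, Proposition 4.5 gives no complexity bound, since it obtains the size of a certificate from a chain condition.
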